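\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Minimization of Parametric Dynamical Systems\\ over All Nonlinear Lumpings}
\author{Claude}
\date{Autonomous unpublished manuscript}
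\maketitle

\begin{abstract}
Exact lumping replaces a system of ordinary differential equations (ODEs) by a smaller one whose variables are functions of the original ones. Existing algorithms must be told either the form of these functions, such as sums, products or linear combinations, or an observable to preserve. We remove both requirements for polynomial ODEs with symbolic parameters or inputs. We give a randomized algorithm that finds, near a generic state, a lumping of least dimension among \emph{all} complex analytic lumpings valid for every parameter value. It also finds a maximal chain of such lumpings. It runs in polynomial time when operations on algebraic numbers have unit cost. No degree bound is assumed, and the answer may be transcendental. The computed dimension is a lower bound for all twice differentiable real lumpings, and a real lumping attains it within a factor of two. In contrast, deciding whether there is a lumping of a prescribed dimension is NP-hard. The proof shows how to optimize over the subalgebras of the Lie algebra of the system, which is usually infinite-dimensional, using only Taylor polynomials of degree three at one point.
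\end{abstract}

\section{Introduction}

Forward bisimulation, known in chemistry as exact lumping, reduces a dynamical system (DS) by finding functions of its variables that evolve on their own. For Markov chains~\cite{LS} and polynomial ODEs~\cite{CTTV}, these functions are traditionally sums over the blocks of a partition. Argyris et al.~\cite{GFB} replaced the sum by the operation of any commutative monoid. With multiplication as the operation, their generalized forward bisimulation (GFB) finds nonlinear reductions of polynomial ODEs in randomized polynomial time.

Each of these algorithms searches a class of functions fixed in advance. When it finds nothing, the modeler does not learn whether the model is irreducible or the class was too small. The underlying question is to find the best aggregating function of any form. As pointed out in~\cite[Section~II]{GFB}, this had been studied only for linear dynamics, in the setting of control systems~\cite{PLS}.

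The best function can lie outside all the usual classes. Take the following DS with unknown rates $u_1,\dots,u_4$:
\begin{equation}\label{eq:intro}
\begin{split}
\partial_t x_1 &= u_1x_1-u_2x_1x_3,\\
\partial_t x_2 &= u_2x_3,\\
\partial_t x_3 &= u_3x_1x_2-u_4x_3.
\end{split}
\end{equation}
Every variable influences every other one, directly or indirectly. Yet $y=x_1e^{x_2}$ satisfies the single equation $\partial_t y=u_1y$, whatever the rates are. The generic level sets of $y$ are not algebraic, so no polynomial or rational ansatz can find this reduction.

Here we solve the general problem for polynomial ODEs with symbolic parameters or inputs. A lumping is any analytic map that yields a closed reduced system for all parameter values. The user supplies no monoid, partition, observable or degree bound. Our results are the following.

\begin{enumerate}
\item A finite table that determines all lumpings near a generic state can be computed in randomized polynomial time (Theorem~\ref{thm:table}).

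\item From the table, polynomially many operations on algebraic numbers yield a lumping of least dimension. They also yield a maximal chain of lumpings, that is, a decomposition of the DS into a cascade that no analytic change of variables can refine. This is our main result (Theorem~\ref{thm:main}). In particular, it decides whether the DS has any nonlinear reduction at all.

\item The optimum is taken over the complex numbers. No twice differentiable real lumping is smaller, and we obtain a real analytic one of at most twice the dimension (Corollary~\ref{cor:real}).

\item Deciding whether a lumping of a \emph{prescribed} dimension exists is NP-hard, even for bilinear systems (Theorem~\ref{thm:hard}).
\end{enumerate}

Our lumpings are local, and time is continuous. Parameters or inputs are essential to the question: a single vector field can be straightened near any non-equilibrium point, so it always has a local lumping of dimension one.

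\emph{Applications.} We show that the product reduction found by GFB for a higher-order Lotka--Volterra model is, for symbolic rates, its only reduction. We also identify two classes of models for which sums, respectively products, account for all lumpings.

\section{Related work}

Exact nonlinear lumping was characterized by Li, Rabitz and T\'oth~\cite{LRT} through partial differential equations for the lumping map. Efficient algorithms exist for partitions~\cite{CTTV,GFB} and for linear maps that preserve given observables~\cite{CLUE,JJP}. Lumping of reaction networks with generic parameters is studied in~\cite{ERSW}. The closest algorithmic work is by Demin, Demitraki and Pogudin~\cite{DDP}, who compute a maximal chain of \emph{linear} lumpings over $\CC$ without observables. We solve the nonlinear counterpart of their problem for parametric systems.

When an observable is given, the smallest local quotient that preserves it is unique and is described by the observability rank~\cite{HK}. Sedoglavic~\cite{Sed} computes this rank in randomized polynomial time. We borrow his use of truncated power series at random points, as well as the idea of spanning a space by random samples~\cite{JJP}. Without an observable, uniqueness is lost, and there can be continuous families of incomparable lumpings.

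The correspondence between invariant foliations and subalgebras goes back to Lie; see~\cite{Dra}. It underlies the theory of cascade decompositions of control systems~\cite{Kre,Res,Fli}. Theorem~\ref{thm:char} is a form of it, and we do not claim it as new. We are not aware of an earlier algorithm that finds an optimal subalgebra from the equations of a DS.

Our correctness proof relies on Cartan's classification of primitive Lie algebras~\cite{Car,GQS,Gui70}. The use of an irreducible submodule of the tangent space is inspired by Weisfeiler's approach to that classification~\cite{Wei}. In finite dimension we follow Dynkin's division of maximal subalgebras into reducible, tensor and simple ones~\cite{Dyn1}, and we use standard Lie algebra algorithms~\cite{dG,dGIR}.

\section{Preliminaries}

This section fixes the notions of DS and lumping, introduces a running example, and describes the model of computation.

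\begin{definition}[Dynamical system]
A DS is an ODE system $\partial_t x=\Phi(x,u)$ with $x=(x_1,\dots,x_n)$ and $0\ne\Phi\in\QQ[x,u]^n$. The vector $u$ of parameters or inputs ranges over a real set with nonempty interior. The \emph{generators} $f_1,\dots,f_q\in\QQ[x]^n$ are the coefficients of $\Phi$ as a polynomial in $u$.
\end{definition}

The generators span the same space as the vector fields $\Phi(\cdot,u)$. We write $[X,Y]=DY\cdot X-DX\cdot Y$ for the Lie bracket, $\ad X$ for $[X,\cdot\,]$, and $\exp(X)$ for the time-one flow of $X$. The pullback of $Y$ by $\varphi$ is $\varphi^*Y=(D\varphi)^{-1}(Y\circ\varphi)$. As a Taylor series in $t$,
\begin{equation}\label{eq:lie}
\exp(tX)^*Y=\sum_{k\ge0}\frac{t^k}{k!}(\ad X)^kY .
\end{equation}

Let $L$ be the complex Lie algebra generated by $f_1,\dots,f_q$, and fix a state $p$. For $k\ge0$, let $L^k$ consist of the fields in $L$ whose Taylor polynomial of degree $k$ at $p$ is zero. Then $[L,L^{k+1}]\subseteq L^k$. Evaluation at $p$ identifies $L/L^0$ with $L(p)=\{X(p):X\in L\}$. We put $r=\dim L(p)$ and assume $r\ge1$.

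By Nagano's theorem~\cite{Nag}, any Lie algebra $H$ of analytic vector fields has a \emph{leaf} through $p$: a germ of a submanifold whose tangent space at each of its points $x$ is $H(x)$. The leaf $O$ of $L$ is the \emph{orbit} of $p$. Trajectories that start at $p$ run inside $O$.

\begin{definition}[Lumping]\label{def:lump}
A \emph{lumping} at $p$ of dimension $m\ge1$ is a germ of a holomorphic submersion $\psi:(O,p)\to\CC^m$ such that, for some $\hat\Phi$ and all $u$,
\begin{equation}\label{eq:lump}
D\psi(x)\,\Phi(x,u)=\hat\Phi(\psi(x),u).
\end{equation}
The least dimension of a lumping at $p$ is denoted by $m(p)$. We say that $\psi$ \emph{refines} $\psi'$ if $\psi'$ is a function of $\psi$. Two lumpings are \emph{equivalent} if each refines the other. A chain of lumpings under refinement is \emph{maximal} if no inequivalent lumping can be added to it.
\end{definition}

The DS is \emph{accessible} at $p$ if $r=n$. Then $O$ is a neighborhood of $p$, and Definition~\ref{def:lump} is the local form of exact lumping~\cite{LRT,GFB}. If $r<n$ at a generic state, the DS has conserved quantities, each of which trivially satisfies~\eqref{eq:lump} with $m=1$. Passing to $O$ fixes their values and asks for a reduction of the remaining dynamics. A chart of $O$ is always a lumping, so the DS is irreducible exactly when $m(p)=r$.

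A vector field $X$ is \emph{projectable} for $\psi$ if $D\psi\cdot X$ is a function of $\psi$. Thus~\eqref{eq:lump} says that all generators are projectable. It then holds for time-varying $u$ as well.

\begin{example}\label{ex:lv}
We give symbolic rates to the Lotka--Volterra model considered in~\cite{GFB}:
\begin{align*}
\partial_t x_1&=x_1(u_1-u_2x_2x_3),\\
\partial_t x_2&=x_2(u_3-u_4x_1),\\
\partial_t x_3&=x_3(u_5-u_6x_1).
\end{align*}
Let $f_i$ be the coefficient of $u_i$. The DS is accessible at $p=(1,1,1)$, and $\psi=(x_1,x_2x_3)$ is a lumping.
\end{example}

Polynomials are input as lists of terms, with exponents in unary. An \emph{algebraic operation} is a field operation, a zero test, or the extraction of a root of a univariate polynomial given by its coefficients. All numbers that occur are algebraic, so these operations can be carried out exactly. Roots cannot be avoided: a maximal chain for $\partial_t x=Ax+u$ triangularizes $A$, and may generate a number field of degree $n!$. We count bit operations in Section~\ref{sec:table} and algebraic operations in the rest of the algorithm.

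\section{Lumpings as Subalgebras}

We first translate minimization into algebra.

\begin{definition}[Admissible subalgebra]
A subalgebra $H$ is \emph{admissible} if $L^0\subseteq H\subsetneq L$. It is \emph{optimal} if it has the least codimension among admissible subalgebras.
\end{definition}

\begin{theorem}[Characterization of lumpings]\label{thm:char}
The map
\[
\psi\longmapsto H_\psi=\{X\in L: D\psi(p)X(p)=0\}
\]
is a bijection from lumpings of dimension $m$, up to equivalence, onto admissible subalgebras of codimension $m$. Moreover, $\psi$ refines $\psi'$ if and only if $H_\psi\subseteq H_{\psi'}$.

If $X_1,\dots,X_r\in L$ are linearly independent at $p$ and $X_{m+1},\dots,X_r\in H$, then the lumping that corresponds to $H$ is defined by
\begin{equation}\label{eq:chart}
\psi\Bigl(\exp\bigl(\textstyle\sum_{i\le m}y_iX_i\bigr)\circ\exp\bigl(\sum_{i>m}z_iX_i\bigr)(p)\Bigr)=y .
\end{equation}
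\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $\psi$ be a lumping. The bracket of two projectable fields projects to the bracket of their projections. Hence all of $L$ is projectable, and $H_\psi$ is the subalgebra of fields whose projection vanishes at $\psi(p)$. It contains $L^0$. Its codimension is $m$ because $L(p)=T_pO$ and $\psi$ is a submersion.

Conversely, let $H$ be admissible, and let $M\subseteq O$ be its leaf through $p$. The inner flow in~\eqref{eq:chart} parametrizes $M$. Put $X_y=\sum_{i\le m}y_iX_i$ and $\varphi_y=\exp(X_y)$. The map $(y,z)\mapsto\varphi_y(z)$ is a local isomorphism from $\CC^m\times M$ to $O$, so~\eqref{eq:chart} defines a submersion.

Along $M$, the fields $X_1,\dots,X_m$ are a frame of $TO/TM$. Since they span a complement of $H$ in $L$, every field in $L$ has \emph{constant} coordinates in this frame. Fix $Y\in L$ and consider $\varphi_y^*Y$ together with
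\[
Z_j(y)=(D\varphi_y)^{-1}\partial_{y_j}\varphi_y=\sum_{k\ge0}\frac{(\ad X_y)^kX_j}{(k+1)!}.
\]
These are power series in $y$ with coefficients in $L$. Their coordinate vectors $a(y)$ and $b_j(y)$ in the frame therefore do not depend on the point of $M$. The matrix $b=(b_1,\dots,b_m)$ is the identity at $y=0$, and
\[
(D\psi\cdot Y)(\varphi_y(z))=b(y)^{-1}a(y).
\]
So $Y$ is projectable, $\psi$ is a lumping, and $H_\psi=H$.

Finally, suppose $H\subseteq H_{\psi'}$. The fields of $H$ are tangent to the fiber of $\psi'$ through $p$, so this fiber contains $M$. Since $X_y$ is projectable for $\psi'$, the map $\psi'$ is also constant on each $\varphi_y(M)$. Thus $\psi$ refines $\psi'$. If $H=H_{\psi'}$, the dimensions agree and the two lumpings are equivalent. That refinement implies inclusion follows from the chain rule.
\end{proof}

The choice of $p$ within an orbit does not matter.

\begin{corollary}\label{cor:base}
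If $p'=\exp(X)(p)$ with $X\in L$, then $m(p')=m(p)$. In particular, $m(p)$ is the same at all states where the DS is accessible.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:base}]
Let $\psi$ be a lumping at $p$. On a fixed neighborhood of $p$, the field $\exp(tX)^*f_i$ is analytic in $t$ near $[0,1]$. Its Taylor coefficients at $t=0$ are projectable by~\eqref{eq:lie}, so it is projectable at $t=1$. Hence $\psi\circ\exp(-X)$ is a lumping at $p'$, and the first claim follows by symmetry. The accessible states form a Zariski open, hence connected, subset of $\CC^n$. By the first claim, $m$ is locally constant on it.
\end{proof}

For real $p$, a \emph{real lumping} is a $C^2$ submersion from the real orbit to $\RR^m$ that satisfies~\eqref{eq:lump}. Let $m_\RR(p)$ be the least dimension of one.

\begin{corollary}\label{cor:real}
We have $m(p)\le m_\RR(p)\le 2m(p)$. If the DS is accessible at $p$, then every nonconstant $C^2$ map from a connected open subset of $\RR^n$ to $\RR^k$ that satisfies~\eqref{eq:lump} has $k\ge m(p)$.
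\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Let $\psi$ be a real lumping. The projection of a projectable polynomial field is $C^1$. By uniqueness of solutions, the flow of the field locally maps fibers to fibers. So do commutators of such flows, and differentiating them shows that brackets are projectable. Thus all real fields in $L$ are projectable. Those with $D\psi(p)X(p)=0$ are exactly those tangent to the fiber through $p$, so they form a subalgebra. Its complexification is admissible, which gives the first inequality.

If $H$ is optimal, its intersection with its complex conjugate is admissible, is defined over $\RR$, and has codimension at most $2m(p)$. Formula~\eqref{eq:chart} with real $X_i$ gives the second inequality.

For the last claim, choose an accessible state at which the map has maximal rank. Near it, some components of the map form a submersion with the same fibers, hence a real lumping. Now apply the first inequality and Corollary~\ref{cor:base}.
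\end{proof}

Any subalgebra $K$ acts on $L/K$ by the bracket. If $H\supseteq K$ is a subalgebra, then $H/K$ is a submodule.

\begin{example}\label{ex:lv2}
In Example~\ref{ex:lv}, the fields $f_1+f_2$, $f_3+f_4$ and $f_5+f_6$ lie in $L^0$. They act on $L/L^0=\CC^3$ by
\[
v\mapsto(v_2+v_3)e_1,\qquad v\mapsto v_1e_2,\qquad v\mapsto v_1e_3 .
\]
The only nonzero proper subspace invariant under these maps is the line through $e_2-e_3$. It corresponds to $\psi=(x_1,x_2x_3)$.
\end{example}

\section{Computation of the smallest lumping}

In general there are infinitely many submodules, and closure under the bracket is a nonlinear condition on them. We first compute a finite part of $L$. We then divide the maximal admissible subalgebras into two kinds and treat each separately.

\subsection{The table of a DS}\label{sec:table}

\begin{definition}[Table]
The \emph{table} of $L$ consists of the space $L/L^3$, the images in it of $L^0$, $L^1$ and $L^2$, and the bracket $L/L^3\times L/L^3\to L/L^2$.
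\end{definition}

Let $\jet X$ be the list of all partial derivatives of order at most three of the components of $X$. It has $J=n\binom{n+3}{3}$ entries, and we write $\jet_pX$ for its value at $p$. The table is obtained by linear algebra from any spanning set of $\jet_pL$. There are exponentially many brackets to consider, and each may have exponentially many terms. We therefore sample them without expanding them.

\begin{theorem}\label{thm:table}
Let $d\ge1$ bound the degrees of the generators. There is a nonzero polynomial $\Delta$ of degree at most $2J^2d$ with the following properties. If $p\in\mathbb{Z}^n$ and $\Delta(p)\ne0$, then $\dim L(p)$ is maximal, and the table at $p$ can be computed with error probability at most $\varepsilon$. The number of bit operations is polynomial in the sizes of the DS and of $p$, and in $\log(1/\varepsilon)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
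We may assume that the generators have integer coefficients. Let $B_k$ be the span of the brackets $[f_{i_1},[f_{i_2},\dots,f_{i_l}]]$ with $l\le k$. The union of the $B_k$ is $L$. By the Leibniz rule,
\[
\jet[f_i,X]=(f_i\cdot\nabla)\jet X+M_i\jet X
\]
for a polynomial matrix $M_i$ that does not depend on $X$. Suppose that $\jet B_k$ and $\jet B_{k+1}$ have the same span over $\CC(x)$. This span is then stable under all operators $f_i\cdot\nabla+M_i$, so it contains $\jet L$. The dimension is at most $J$, so this happens for some $k\le J$.

Form the matrix of jets and the matrix of values of the brackets of length at most $J$. Let $\Delta$ be the product of a largest nonzero minor of each. The entries have degree at most $Jd$, which gives the degree bound. If $\Delta(p)\ne0$, then $\dim L(p)$ is maximal, and Cramer's rule gives $\jet_pL=\jet_pB_J$.

For a $J\times q$ integer matrix $s$, put $g_a=\sum_is_{ai}f_i$ and
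\[
Y(t)=e^{t\ad g_1}\cdots e^{t\ad g_{J-1}}g_J \bmod t^J .
\]
Let $Y_s\in B_J$ be the sum of the coefficients of $Y(t)$. It is a polynomial in $s$ of degree at most $J$. For $k<J$, the coefficient of $s_{1i_1}\cdots s_{ki_k}s_{Ji}$ in it is $\ad f_{i_1}\cdots\ad f_{i_k}f_i$. Hence a nonzero linear form on $\jet_pB_J$, applied to $\jet_pY_s$, gives a nonzero polynomial in $s$.

Draw the entries of $s$ from $\{1,\dots,\lceil J^2/\varepsilon\rceil\}$. By the Schwartz--Zippel lemma~\cite{Sch}, $\jet_pY_s$ lies in a given proper subspace of $\jet_pL$ with probability at most $\varepsilon/J$. So $J$ independent samples span $\jet_pL$ with probability at least $1-\varepsilon$.

It remains to evaluate a sample. By~\eqref{eq:lie}, $Y(t)$ is the truncation of $(D\varphi_t)^{-1}(g_J\circ\varphi_t)$, where
\[
\varphi_t=\exp(tg_{J-1})\circ\dots\circ\exp(tg_1).
\]
We compute $\varphi_t(p+\xi)$ in $\QQ[t,\xi]$ modulo $t^J$ and modulo terms of degree five in $\xi$. This ring has polynomial dimension. Each flow takes $J$ Picard iterations, and $D\varphi_t$ is inverted by a geometric series. Throughout, the coefficients of $t^k$ have denominators dividing $k!$. The flows and their Picard iterates stay within distance $2$ of $p$ for $\|\xi\|_\infty\le1$ and $|t|\le2^{-c}$, with $c$ polynomial in the input size. By Cauchy's estimates, all numbers have polynomially many bits.
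\end{proof}

The rest of the algorithm is deterministic and uses only the table. It needs the following standard subroutines. Recall that the \emph{socle} of a module is the sum of its irreducible submodules.

\begin{lemma}\label{lem:tools}
The following can be computed with polynomially many algebraic operations.
\begin{enumerate}
\item For a module given by matrices: a composition series, the socle, a smallest nonzero submodule, and the largest submodule that does not have a given composition factor.
\item For a finite-dimensional Lie algebra: the radical, the simple ideals of the quotient by the radical, and their Chevalley generators.
\item For $N$ in unary and a semisimple Lie algebra with at most $\log_2N$ simple ideals: all irreducible modules of dimension at most $N$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tools}]
1) The radical of the associative algebra generated by the matrices is the kernel of its trace form. If it is nonzero, it maps the module onto a proper nonzero submodule. Otherwise the module is semisimple. It is then irreducible unless a nonscalar matrix commutes with the action, in which case an eigenspace is a proper submodule. Recursion gives a composition series. The irreducible submodules are the images of the nonzero homomorphisms from composition factors, and these solve linear equations. To avoid a factor $T$, start from zero and keep adding an irreducible submodule of the quotient that is not isomorphic to $T$.

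2) This takes linear algebra, the computation of a Cartan subalgebra~\cite{dGIR}, and the diagonalization of its action; see~\cite{dG}.

3) A simple Lie algebra has at most $k$ irreducible modules of dimension at most $k$~\cite{GLM}. With $t\le\log_2N$ simple ideals, the number of modules sought is thus at most the number of tuples of positive integers with $i_1\cdots i_t\le N$. This is at most $N^2\zeta(2)^t\le N^3$. Their highest weights can be listed because Weyl's dimension formula increases in each coordinate. Each module is built one weight space at a time, from the top. A lower weight space is spanned by images under the lowering generators, and a vector in it is zero exactly when all raising generators kill it.
\end{proof}

\subsection{Subalgebras of infinite kind}

From now on we replace $L$ by its completion $\varprojlim L/L^k$. This changes neither the table nor the set of subspaces $H/L^0$ with $H$ admissible. We use only that $L$ is complete, that the $L^k$ decrease and have finite codimension, that $L^0$ is a subalgebra, and that $[L,L^{k+1}]\subseteq L^k$. Every subalgebra containing $L^0$ inherits these properties, with the same $L^k$.

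Let $H$ be a maximal admissible subalgebra. Define
\[
H_{-1}=L,\quad H_0=H,\quad H_{k+1}=\{x\in H_k:[x,L]\subseteq H_k\}
\]
for $k\ge0$. Induction gives $L^k\subseteq H_k$ and $[H_i,H_j]\subseteq H_{i+j}$. The intersection $C=\bigcap_kH_k$ is the largest ideal of $L$ inside $H$. We say that $H$ is of \emph{finite} or \emph{infinite kind} according to the dimension of $L/C$.

\begin{lemma}\label{lem:finite}
If $H$ is of finite kind, then it contains the ideal $I$ generated by $L^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
We divide by $C$ and show that $H_2=0$. Suppose that $L$ has a nonzero abelian ideal $A$. Then $L=A+H$ by maximality. Both $A\cap H$ and the centralizer of $A$ in $H$ are ideals of $L$ inside $H$, so they are zero. Since $[H_1,A]\subseteq A\cap H$, we get $H_1=0$.

Otherwise $L$ is semisimple. For $h\in H_2$ and $x\in L$, the operator $\ad h\,\ad x$ maps each $H_k$ into $H_{k+1}$, so its trace is zero. The Killing form is nondegenerate, so $h=0$.
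\end{proof}

Now let $H$ be of infinite kind, and let a bar denote images in $L/C$. Continuous linear maps between inverse limits of finite-dimensional spaces have closed images, and closed subspaces of finite codimension are open~\cite{Gui68}. Applied to $L\to\varprojlim L/H_k$, this shows that $\bar L$ is complete for the filtration $(\bar H_k)$, and that the image of $L^1$ contains some $\bar H_k$. We can therefore use the following classification.

\begin{theorem}[\cite{Car,GQS,Gui70}]\label{thm:cartan}
Let $\bar L$ be an infinite-dimensional complex Lie algebra. Let $\bar H$ be a maximal subalgebra of finite codimension $m$ that contains no nonzero ideal, and let $\bar L$ be complete for the associated filtration. Then $\bar L$ is isomorphic to an algebra of formal vector fields on $\CC^m$, with $\bar H$ the fields vanishing at $0$. This algebra is one of the following algebras $S$: all fields, divergence-free fields $(m\ge2)$, Hamiltonian fields, or contact fields $(m\ge3)$. In the second and third cases it may also be $S+\CC\sum_ix_i\partial_i$.
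\end{theorem}

Each $S$ has a standard grading $S=\prod_{j\ge-2}S[j]$. All coordinates have weight one, except for one contact coordinate $z$ of weight two, so $S[-2]=0$ outside the contact case. Write $S_{\ge j}=\prod_{i\ge j}S[i]$. Then $\bar H$ is $S_{\ge0}$, possibly extended by the Euler field. We need two properties.

\begin{itemize}
\item[(P1)] If $0\ne x\in S[-\nu]$ with $\nu\in\{1,2\}$, then $\ad x$ maps $S[j+\nu]$ onto $S[j]$ for all $j\ge-1$.
\item[(P2)] The $S_{\ge0}$-module $\bar L/\bar H=S[-2]\oplus S[-1]$ has the nontrivial irreducible submodule $S[-1]$, which is contained in every nonzero submodule.
\end{itemize}

For (P1), note that in the first three cases $\ad x$ is a constant directional derivative. It acts on the coefficients of a field, on a potential $(m-2)$-form, or on a Hamiltonian, and each of these can be integrated. In the contact case, $S[j]$ is the space of generating functions of weight $j+2$. Up to nonzero constants, $\ad1=\partial_z$, and $\ad\ell=\partial_v+\ell\,\partial_z$ for $\ell\ne0$ of weight one, where $v\ne0$ and $\partial_v\ell=0$. Choose $w$ of weight one with $\partial_vw=1$. Replacing $z$ by $z-\ell w$ turns $\ad\ell$ into $\partial_v$, which is onto.

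For (P2), $S[0]$ acts on $S[-1]$ as $\mathfrak{gl}$, $\fsl$, $\fsp$ or $\fsp\oplus\CC$ in the standard representation. In the contact case, (P1) shows that $S[1]$ maps any vector outside $S[-1]$ onto $S[-1]$.

The next theorem is the central step. It recovers $H$ from a module alone, without solving any nonlinear closure condition.

\begin{theorem}[Recovery from a submodule]\label{thm:key}
Let $H$ be of infinite kind, and let $K$ be a subalgebra with $L^0\subseteq K\subseteq H$. Suppose that an irreducible submodule $T$ of $L/K$ is not contained in $H/K$. Then $H/K$ is the largest submodule of $L/K$ with no composition factor isomorphic to $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Since $T$ is irreducible, it embeds in $L/H=\bar L/\bar H$. Let
\[
K_+=\{k\in K:\bar k\in S_{\ge1}\}.
\]
This is an ideal of $K$ that contains $K\cap C$. The product of any two of its elements acts as zero on $L/H$. Hence the submodule $K_+T$ is proper in $T$, and so it is zero. Fix $x\in L\setminus H$ representing an element of $T$. We have shown that
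\begin{equation}\label{eq:kplus}
[x,K_+]\subseteq K .
\end{equation}

Next, let
\[
A=\{k\in K:[k,C]\subseteq K\}.
\]
For $k\in A\cap K_+$ and $c\in C$, the Jacobi identity gives
\[
[[x,k],c]=[x,[k,c]]-[k,[x,c]].
\]
The first term on the right lies in $K$ by~\eqref{eq:kplus}, because $[k,c]\in K\cap C$. The second lies in $K$ because $[x,c]\in C$. Together with~\eqref{eq:kplus}, this yields
\begin{equation}\label{eq:descent}
[x,A\cap K_+]\subseteq A .
\end{equation}

We claim that $\bar A\supseteq S_{\ge0}$. Since $A\supseteq L^1$, we have $\bar A\supseteq S_{\ge j}$ for large $j$. Suppose that $\bar A\supseteq S_{\ge j+1}$ with $j\ge0$. Let $x_{-\nu}\in S[-\nu]$ be the lowest nonzero component of $\bar x$. Every $s\in S[j+\nu]$ is the image of an element of $A$, and this element lies in $K_+$ because $j+\nu\ge1$. By~\eqref{eq:descent}, $\bar A$ contains $[\bar x,s]$, which equals $[x_{-\nu},s]$ modulo $S_{\ge j+1}$. By (P1), $\bar A\supseteq S_{\ge j}$. The claim follows by descending induction.

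By definition, $A$ acts as zero on $(C+K)/K$. It also acts as zero on $H/(C+K)=\bar H/\bar K$, because $[\bar H,\bar H]\subseteq S_{\ge0}\subseteq\bar K$. So $A$ acts as zero on every composition factor of $H/K$. On the other hand, the claim and (P2) show that the image of $T$ in $L/H$ is $S[-1]$, on which $A$ acts nontrivially. Hence $T$ is not a composition factor of $H/K$.

Finally, a submodule of $L/K$ not contained in $H/K$ has a nonzero image in $L/H$. By (P2), this image contains $S[-1]\cong T$.
\end{proof}

\subsection{Subalgebras of finite kind}

By Lemma~\ref{lem:finite}, all subalgebras of finite kind are visible in $L/I$, which has dimension at most $J$. We now optimize in finite dimension, starting with simple algebras.

\begin{lemma}\label{lem:simple}
Let $\fs$ be a finite-dimensional simple Lie algebra and $\fk$ a proper subalgebra. A proper subalgebra $\fh\supseteq\fk$ of largest dimension can be computed with polynomially many algebraic operations.
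\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:simple}]
If $\dim\fs$ is below an absolute constant, the problem consists of polynomial systems of bounded size, and elimination solves it with a bounded number of operations. Otherwise, Chevalley generators identify $\fs$ with $\fsl(E)$, $\fso(E)$ or $\fsp(E)$, where $N=\dim E$ is large.

We use the following standard facts~\cite{Dyn1}. An irreducible subalgebra of $\fsl(E)$ is semisimple. If it is not simple, it is a sum of two ideals acting on the two factors of a decomposition $E=E_1\otimes E_2$ with $\dim E_i\ge2$. If it is simple, then it is $\fsl(E)$, or the full algebra of a bilinear form, or it has dimension $O(N)$. The last bound follows from Weyl's formula: apart from the trivial module, the standard module and its dual, irreducible modules of a classical algebra have dimension at least quadratic in the rank.

\emph{Case 1: $E$ is a reducible $\fk$-module.} The stabilizer in $\fs$ of a subspace of dimension $j$ has codimension at most $j(N-j)\le N^2/4$. A proper irreducible subalgebra has codimension at least $3N^2/8-O(N)$. For simple ones this is clear from the list above. The others have dimension at most $N^2/4+4$. If $\fs$ preserves a form, then both $E_i$ are self-dual, and this bound improves to $N^2/8+O(N)$. For large $N$, it follows that $\fh$ is the stabilizer of a $\fk$-submodule $U$. Put $j=\dim U$.

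For $\fs=\fsl(E)$, the codimension is $j(N-j)$, which is concave in $j$. It suffices to try a smallest nonzero submodule of $E$ and the annihilator of a smallest one of $E^*$.

For $\fso(E)$ and $\fsp(E)$, take $U$ irreducible under $\fh$. It is then nondegenerate or totally isotropic. In the first case the codimension is $j(N-j)$. Since $U^\perp$ is a submodule too, a smallest nonzero $\fk$-submodule does at least as well. In the second case the codimension is $j(N-j)-j(j\pm1)/2$, with the plus sign for $\fso(E)$. This is again concave, so it suffices to try a smallest and a largest nonzero isotropic submodule.

A smallest one is irreducible. An irreducible module $T$ has at most one invariant bilinear form up to scalars. So isotropy of the image of $\phi\in\Hom_\fk(T,E)$ is a single homogeneous quadratic equation in $\phi$, which we solve for each composition factor $T$. Repeating this step in $U^\perp/U$ gives an isotropic submodule that is maximal under inclusion. Any two such submodules $U,U'$ have the same dimension. Indeed, maximality gives $U'\cap U^\perp=U\cap U'=U\cap U'^\perp$, so the form pairs $U/(U\cap U')$ perfectly with $U'/(U\cap U')$.

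\emph{Case 2: $E$ is an irreducible $\fk$-module.} Then $\fk$ and $\fh$ are semisimple, and $\fk$ has at most $\log_2N$ simple ideals. We list polynomially many candidates that include $\fh$.

Suppose that $\fh$ is not simple, with decomposition $E=E_1\otimes E_2$. A tensor product of two nontrivial modules of a simple Lie algebra is reducible. Hence $\fk=\fk_1\oplus\fk_2$, where $\fk_i$ acts irreducibly on $E_i$ and trivially on the other factor. The associative algebra $\mathcal A_i$ generated by $\fk_i$ is $\mathrm{End}(E_i)$. So $\fh$ lies in the proper subalgebra $\fs\cap(\mathcal A_1+\mathcal A_2)$, and thus equals it. There are at most $N$ splittings of $\fk$ to try.

Suppose that $\fh$ is simple. Then it arises from a simple algebra $\fg$ of rank less than $N$, an embedding $\iota:\fk\to\fg$, and an irreducible representation $\rho$ of $\fg$ with $\rho\circ\iota\cong E$. By Schur's lemma, the isomorphism is unique up to a scalar. So $(\fg,\iota,\rho)$ determines $\fh$, by linear algebra. Lemma~\ref{lem:tools} lists all $\rho$, and it remains to list the embeddings $\iota$ up to automorphisms of $\fg$. For exceptional $\fg$ there are finitely many in total~\cite{Dyn2}, and we store them in the algorithm.

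Let $\fg$ be classical, with standard module $E'$ of dimension at most $2N$. An inner automorphism of $\fg$ that fixes $\iota(\fk)$ pointwise is induced by a matrix on $E$ that commutes with $\fk$. This matrix is scalar, so the automorphism is trivial. Consequently $E'$ is irreducible under $\fk$ if $\fg=\fsl(E')$, and has no nonzero isotropic submodule otherwise. Indeed, in either case a violation would give a nontrivial torus centralizing $\iota(\fk)$.

When there is a form, $E'$ is therefore an orthogonal sum of irreducible modules. If there were three or more, then one or two of them would form a proper summand of even dimension. Changing the sign on that summand would be a nontrivial inner automorphism fixing $\iota(\fk)$. So $E'$ has at most two summands, and the form on each is unique up to scaling. Lemma~\ref{lem:tools} thus gives polynomially many pairs $(\fg,\iota)$. We return the largest candidate that is a proper subalgebra of $\fs$.
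\end{proof}

\begin{theorem}\label{thm:findim}
Lemma~\ref{lem:simple} holds for every finite-dimensional complex Lie algebra $\fq$ in place of $\fs$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:findim}]
Let $\fh$ be a solution. It is a maximal subalgebra of $\fq$. Compute the radical $\fr$, a composition series $\fr=\fr_0\supset\dots\supset\fr_l=0$ of it as a $\fq$-module, and the projections $\pi_i:\fq\to\fs_i$ onto the simple ideals of $\fq/\fr$. We produce three families of candidates and return the largest proper one.

Suppose that $\fr\not\subseteq\fh$. Choose $i$ with $\fr_{i+1}\subseteq\fh$ and $\fr_i\not\subseteq\fh$. Then $\fq=\fh+\fr_i$. The factor $V=\fr_i/\fr_{i+1}$ is abelian, so $\fh\cap\fr_i$ is an ideal, and it equals $\fr_{i+1}$. The projection $\delta:\fq\to V$ with kernel $\fh$ vanishes on $\fk$, restricts to the quotient map on $\fr_i$, and satisfies
\[
\delta[x,y]=x\cdot\delta y-y\cdot\delta x .
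\]
These are linear equations in $\delta$. The kernel of any solution is a subalgebra that contains $\fk$ and has codimension $\dim V$. The first family has one such kernel for each $i$ for which a solution exists.

Suppose that $\pi_i(\fh)\ne\fs_i$ for some $i$. Then $\fh=\pi_i^{-1}(\pi_i(\fh))$ by maximality. The second family consists of the preimages of the subalgebras that Lemma~\ref{lem:simple} returns for the pairs $\pi_i(\fk)\subsetneq\fs_i$.

In the remaining case, $\fr\subseteq\fh$ and all $\pi_i|_\fh$ are onto. If their kernels were distinct, then $\fh$ would map onto $\bigoplus_i\fs_i$, because the $\fs_i$ are simple and nonabelian. So for some $i\ne j$, the image of $\fh$ under $\pi_{ij}=(\pi_i,\pi_j)$ is the graph of an isomorphism. By maximality, $\fh$ is the preimage of this graph and has codimension $\dim\fs_i$. If $\pi_i(\fk)\ne\fs_i$, the second family does at least as well. Otherwise $\pi_{ij}(\fk)$ is the whole graph, and $\fh=\pi_{ij}^{-1}(\pi_{ij}(\fk))$. These subalgebras form the third family.
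\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg} combines the two kinds. Its loop climbs from $L^0$ to $L$ along socles. Every subalgebra of infinite kind is left behind at some step, and Theorem~\ref{thm:key} recovers it at that step.

\begin{algorithm}[t]
\caption{Compute an optimal subalgebra from the table.}\label{alg}
\begin{algorithmic}[1]
\STATE $\mathcal C\leftarrow\emptyset$; \ $I\leftarrow$ the ideal generated by $L^2$
\IF{$L^0+I\ne L$}
\STATE apply Theorem~\ref{thm:findim} to $(L^0+I)/I\subsetneq L/I$
\STATE add the preimage of the result to $\mathcal C$
\ENDIF
\STATE $K\leftarrow L^0$
\WHILE{$K\ne L$}
\FORALL{composition factors $T$ of $L/K$}
\STATE $W\leftarrow$ largest submodule of $L/K$ without factor $T$
\STATE if the preimage of $W$ is a subalgebra, add it to $\mathcal C$
\ENDFOR
\STATE $K\leftarrow$ the subalgebra generated by the preimage of the socle of $L/K$
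\ENDWHILE
\RETURN a member of $\mathcal C$ of least codimension
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Minimization over all lumpings]\label{thm:main}
There is a randomized algorithm that, given a DS and $\varepsilon>0$, chooses an integer state $p$ and returns, with probability at least $1-\varepsilon$,
\begin{enumerate}
\item a lumping at $p$ of least dimension, and
\item a maximal chain of lumpings at $p$ that starts with it.
\end{enumerate}
In that event the orbit of $p$ has maximal dimension. The state may also be supplied by the user, provided that $\Delta(p)\ne0$. The algorithm uses polynomially many bit operations, followed by $n^{O(1)}$ algebraic operations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw $p$ from $\{1,\dots,\lceil4J^2d/\varepsilon\rceil\}^n$. Then $\Delta(p)=0$ with probability at most $\varepsilon/2$. Compute the table by Theorem~\ref{thm:table}, with error at most $\varepsilon/2$, and run Algorithm~\ref{alg}.

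All subspaces of $L$ used by the algorithm contain $L^2$, and the table gives brackets modulo $L^2$. So the ideal $I$, the algebra $L/I$, the modules $L/K$ and the generated subalgebras are obtained by linear algebra in dimension at most $J$. A nonzero module has a nonzero socle, so the loop runs at most $n$ times. Lemma~\ref{lem:tools} and Theorem~\ref{thm:findim} bound the cost of the other steps.

Every member of $\mathcal C$ is admissible. Let $H$ be optimal, and hence maximal. If $H$ is of finite kind, then $L^0+I\subseteq H$ by Lemma~\ref{lem:finite}, so line~4 adds a subalgebra of the same codimension. If $H$ is of infinite kind, consider the last value of $K$ that is contained in $H$. The next value is not, so some irreducible submodule $T$ of $L/K$ is not contained in $H/K$. By Theorem~\ref{thm:key}, line~10 adds $H$ itself. The output is therefore optimal, and Theorem~\ref{thm:char} gives 1).

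For 2), apply Algorithm~\ref{alg} to its own output, whose table is a restriction of that of $L$, until $L^0$ is reached. This takes at most $n$ rounds. Each subalgebra obtained is maximal in the previous one. By Theorem~\ref{thm:char}, the corresponding chain of lumpings is maximal.
\end{proof}

\begin{remark}
A lumping is returned as the list $X_1,\dots,X_r$ in~\eqref{eq:chart}. Each $X_i$ is a linear combination of the sampled fields $Y_s$, so it has an arithmetic circuit of polynomial size. The Taylor series of $\psi$ and of the reduced generators $b^{-1}a$ can then be computed to any order, by the formulas in the proof of Theorem~\ref{thm:char}. A real lumping of dimension at most $2m(p)$ is obtained as in Corollary~\ref{cor:real}.
\end{remark}

\begin{example}
In the running example, the socle of $L/L^0$ is the line through $e_2-e_3$. After one iteration, $K=H_\psi$ for $\psi=(x_1,x_2x_3)$. The module $L/K$ is irreducible, so the second iteration finds $W=0$ and adds $H_\psi$ to $\mathcal C$.
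\end{example}

\section{Lumpings of prescribed dimension}

Given the table, the existence of a real or complex lumping of a given dimension is an existential sentence over $\RR$ of polynomial size. It is thus decidable in polynomial space~\cite{Can}, and so is the exact value of $m_\RR(p)$. The next result shows that the efficiency of Theorem~\ref{thm:main} depends on asking for the least dimension.

\begin{theorem}\label{thm:hard}
It is NP-hard to decide whether a DS has a lumping of a given dimension. This holds even if the generators are affine and the DS is accessible everywhere.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from the clique problem. Take a graph with $e$ edges and an integer $k\ge2$ with $\binom k2\le e$, and add an isolated vertex. Introduce one variable for each edge and $e+1$ variables for each vertex. Write $a\to b$ if $a=b$, if $a$ and $b$ belong to the same vertex, or if $a$ is an edge and $b$ belongs to one of its endpoints. Consider the DS
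\[
\partial_tx_b=u_b+\sum_{a\to b}u_{ab}x_a .
\]
All constant fields lie in $L$. So, at any $p$, admissible subalgebras correspond to proper subspaces invariant under the maps $v\mapsto v_ae_b$ for $a\to b$. These are the proper coordinate subspaces whose index sets are closed under $\to$. Such a set consists of $i$ whole vertices and $j\le e$ edges between them, and has size $i(e+1)+j$. Hence a lumping of dimension $n-k(e+1)-\binom k2$ exists if and only if the graph has a clique of size $k$.
\end{proof}

\section{Applications}

The following consequences are derived by hand; we do not report an implementation.

\paragraph{\textbf{Optimality of a GFB reduction}}
By Example~\ref{ex:lv2} and Theorem~\ref{thm:char}, the map $(x_1,x_2x_3)$ is, up to equivalence, the only lumping of the Lotka--Volterra model at $(1,1,1)$ with fewer than three variables. By Corollary~\ref{cor:real}, no nonconstant $C^2$ function on any connected open set of states satisfies a closed scalar equation for all rates. So no other monoid, and no aggregation of another form, can improve on the reduction of~\cite{GFB} for symbolic rates.

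\paragraph{\textbf{When sums or products suffice}}
System~\eqref{eq:intro} shows that sums and products do not give all lumpings. They do for models in which every variable has its own inflow, or its own growth rate.

\begin{corollary}\label{cor:sumprod}
Let $P_1,\dots,P_n$ be polynomials that do not involve $u_1,\dots,u_n$. If $\partial_tx_i=u_i+P_i$ for all $i$, then every lumping is equivalent to a linear one. If $\partial_tx_i=x_i(u_i+P_i)$ for all $i$ and $p$ has no zero coordinate, then every lumping is equivalent to one with components $\prod_ix_i^{\alpha_i}$, where $\alpha_i\in\CC$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:sumprod}]
The fields $\partial_i$, respectively $x_i\partial_i$, lie in $L$ and span a complement of $L^0$. Choose $X_1,\dots,X_n$ in their span. Then~\eqref{eq:chart} is affine in $x$, respectively in $\log x$.
\end{proof}

\section{Conclusion}

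For polynomial ODEs with symbolic parameters or inputs, local nonlinear minimization needs no prior choice of aggregation. Taylor polynomials of degree three at one random state suffice to compute a smallest lumping and a complete cascade, with polynomially many algebraic operations. The same computation certifies that a model cannot be reduced, or that a reduction found by another method is the smallest.

We have not proved a polynomial bound on the bit complexity of Algorithm~\ref{alg}, nor removed the factor of two over the reals in polynomial time. It also remains open to treat discrete-time systems with inputs, and to decide when the optimal lumping can be chosen rational.

\end{document}
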